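\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\mm{\mathfrak{m}}
\newcommand\nn{\mathfrak{n}}
\newcommand\pp{\mathfrak{p}}
\newcommand\ttt{\mathbf{t}}
\newcommand\ol[1]{\overline{#1}}
\newcommand\oQ{\ol{Q}}
\newcommand\til{\mathord\sim}
\newcommand\ideal[1]{\langle #1 \rangle}
\DeclareMathOperator\irr{Irr}

\begin{document}

\title[Irreducible decomposition by duality]
      {Irreducible decomposition of binomial ideals by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

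\begin{abstract}
Kahle, Miller, and O'Neill used the theory of mesoprimary
decomposition to construct an irreducible decomposition of an
arbitrary binomial ideal.  We give a short proof of their theorem, in
its full generality, that uses no result of that theory.  Each of
their irreducible closures is the largest ideal on which the
coefficient of one monomial vanishes, and this coefficient makes a
localization of the quotient into a Frobenius algebra.  We also
shorten their proof that the components cannot always be chosen
binomial.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Every ideal in a Noetherian ring is a finite intersection of
\emph{irreducible} ideals, meaning proper ideals that are not the
intersection of two strictly larger ones.  The usual proof of this
fact does not say what the components are.  For a monomial ideal in a
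polynomial ring they can be read off from the staircase, and they are
again monomial.  Eisenbud and Sturmfels, having constructed binomial
primary decompositions, asked whether binomial ideals behave equally
well.

\begin{question}[{\cite[Problem~7.5]{ES96}}]\label{q:ES}
Over an algebraically closed field, is every binomial ideal an
intersection of irreducible ideals that are themselves binomial?
\end{question}

Kahle, Miller, and O'Neill showed that the answer is no
\cite[Theorem~6.4]{KMO}, and that a combinatorial irreducible
decomposition exists nonetheless
\cite[Theorems~7.5 and~7.7, Corollary~7.8]{KMO}.  They attach to each
\emph{essential witness} of a binomial ideal~$I$ a \emph{coprincipal
component}, which they enlarge to its \emph{irreducible closure}.
Their main theorem says that these closures intersect to~$I$, and that
each has a unique minimal primary decomposition, whose components are
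irreducible.  The proof draws on the theory of mesoprimary
decomposition \cite{KM}, notably its description of associated primes
\cite[Section~15]{KM}.  It also uses the structure theorem for lattice
ideals \cite[Theorem~2.1]{ES96}, descent of the Gorenstein property
from an algebraically closed field, and localization of essential
extensions.

We prove the same theorem, with the same witnesses and the same
components, without any of these ingredients
(Theorems~\ref{t:closure} and~\ref{t:intersect},
Corollary~\ref{c:main}).  Modulo a binomial ideal, the coefficient of
a monomial~$\ttt^w$ is a well-defined linear functional~$\ell_w$.
After the appropriate monomials are inverted, the irreducible closure
at~$w$ is
\[
  \{f \mid \ell_w(fg) = 0 \text{ for all } g\}
\]
(Proposition~\ref{p:closure}).  This formula does not involve the
coprincipal component, so nothing has to be proved about the structure
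of that component.  It also supplies a nondegenerate pairing on the
quotient.  Over a suitable field of rational functions the quotient
becomes finite-dimensional, and irreducibility follows by taking
orthogonal complements.  The negative answer to Question~\ref{q:ES}
takes one paragraph (Theorem~\ref{t:nonexistence}).  The soccular and
binoccular decompositions of~\cite{KMO} are not needed and are not
treated here.

Several ideas are borrowed.  The components, the counterexample, and
the use of a minimal monomial of a socle element in
Theorem~\ref{t:intersect} all come from~\cite{KMO}, and
Lemma~\ref{l:frobenius} is an elementary counterpart of
\cite[Remark~7.6]{KMO}.  The duality behind that lemma goes back to
Macaulay \cite{Mac} and Gr\"obner \cite{Gro}, and reduction to
dimension zero over a rational function field is equally classical.
The largest ideal in the kernel of a functional is Reutenauer's
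syntactic ideal \cite{Reu}.  Polynomials supported on congruence
classes, as in Example~\ref{e:apolar}, occur as solutions of binomial
differential equations in~\cite{DMM}, and Steinberg \cite{Ste} uses
the coefficient of a socle monomial to decide when certain
finite-dimensional twisted monoid algebras are Frobenius.  Matusevich
and O'Neill \cite{MO} simplify the definitions of~\cite{KM} under a
positive grading, but refer to~\cite{KMO} for irreducible
decomposition; we know of no proof besides the original one.  Our
contribution is to apply the pairing to every essential witness, in
any dimension, in place of mesoprimary theory.

\subsubsection*{Note on prerequisites}
Only definitions are taken from \cite{KM} and~\cite{KMO}, and
Section~\ref{s:prelim} recalls them.  The proofs use textbook
commutative algebra, as in~\cite{AM}, together with Dickson's lemma:
in any infinite sequence in a finitely generated commutative monoid,
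some term divides a later one.

\section{Preliminaries}\label{s:prelim}

Let $\kk$ be any field and $Q$ any finitely generated (equivalently,
Noetherian) commutative monoid, with monoid algebra
$\kk[Q] = \bigoplus_{q \in Q} \kk\,\ttt^q$.  An ideal $I \subseteq
\kk[Q]$ is \emph{binomial} if it is generated by elements $\ttt^a -
c\,\ttt^b$ with $c \in \kk$, possibly zero.  It induces a congruence
on~$Q$ in which $a \sim_I b$ when $\ttt^a$ and $\ttt^b$ are
\emph{proportional} modulo~$I$, that is, equal up to a nonzero scalar.
The following fact is standard \cite[Proposition~1.11]{ES96}.

\begin{lemma}\label{l:basis}
If $I$ is binomial, then $\kk[Q]/I$ is graded by $Q/\til_I$, and its
nonzero monomials, one from each proportionality class, form a basis.
\end{lemma}
\begin{proof}
Every binomial in~$I$ is homogeneous for the grading of $\kk[Q]$ by
$Q/\til_I$.  The quotient is therefore graded, and each graded piece
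is spanned by any one of its monomials.
\end{proof}

A \emph{prime} of~$Q$ is a monoid ideal $P$, possibly empty, whose
complement is a submonoid.  There are finitely many primes, since each
is determined by the generators of~$Q$ that it contains.  Inverting
the complement of~$P$ gives a finitely generated monoid~$Q_P$, whose
unit group we call~$G$.  Every element of~$Q_P$ lies in $G$ or in
$P + G$.  Given $P$ and a binomial ideal~$I$, put
$I_P = I\,\kk[Q_P]$ and
\[
  R = \kk[Q_P]/I_P, \qquad
  \mm = \ideal{\ttt^p \mid p \in P} \subseteq R, \qquad
  \oQ_P = Q_P/\til_{I_P}.
\]
Write $\ol q \in \oQ_P$ for the class of~$q$.  The \emph{support} of
$f \in R$ is the finite set of degrees in~$\oQ_P$ where $f$ has a
nonzero component.  As in~\cite{KM}, divisibility (Green's preorder)
is always read in~$\oQ_P$.  A degree is \emph{minimal} in a set if it
divides every element of the set that divides it.

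\begin{defn}[{\cite[Definitions~2.3 and~2.8]{KMO}}]\label{d:witness}
An element $w \in Q$ with $\ttt^w \neq 0$ in~$R$ is an \emph{essential
$I$-witness for~$P$} if at least one of the following holds.
\begin{enumerate}
\item
The degree $\ol w$ is minimal in the support of some $f \in R$ with
$\mm f = 0$.
\item
There is $\ol v \neq \ol w$ such that $\ol w$ is minimal in
$\{\ol v, \ol w\}$ and $\ol v + \ol p = \ol w + \ol p$ for all
$p \in P$.  In this case $w$ is called a \emph{key witness}.
\end{enumerate}
When $P$ is empty, every $w$ with $\ttt^w \neq 0$ satisfies~(1).
\end{defn}

\begin{defn}[{\cite[Definitions~2.9 and~7.1]{KMO}}]\label{d:closure}
Fix $w \in Q$ with $\ttt^w \neq 0$ in~$R$.  Let $K \subseteq G$ be the
stabilizer of~$\ol w$, and define $\rho: K \to \kk^*$ by
$\ttt^g\ttt^w = \rho(g)\ttt^w$.
\begin{enumerate}
\item
The \emph{coprincipal component} $W_w^P(I)$ is the preimage in
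$\kk[Q]$ of
\[
  W = \ideal{\ttt^u \mid \ol u \text{ does not divide } \ol w}
    + \ideal{\ttt^g - \rho(g) \mid g \in K} \subseteq R.
\]
\item
Let $w^\perp \subseteq R$ be the sum of the graded pieces whose
degrees lie outside the orbit $\ol w + G$.  The \emph{irreducible
closure} $\irr(I)$, taken at $P$ and~$w$, is the preimage in $\kk[Q]$
of the largest ideal of~$R$ contained in~$w^\perp$.
\end{enumerate}
\end{defn}

In \cite{KMO}, part~(2) is applied to $P$-coprincipal ideals with
cogenerator~$w$.  All we need to know about these is that a
cogenerator is, by definition, a key witness.  The ideal
$\irr(W_w^P(I))$ is obtained by applying part~(2), at the same $P$
and~$w$, with $R/W$ in place of~$R$.

\begin{lemma}\label{l:witness}
The degrees of the essential $I$-witnesses for~$P$ lie in finitely
many $G$-orbits.  If $w$ is such a witness and $p \in P$, then some
multiple $n \ol p$ does not divide~$\ol w$.
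\end{lemma}
\begin{proof}
A key witness satisfies Definition~\ref{d:witness}(1) with $R$
replaced by the monoid algebra $\kk[\oQ_P]$ and $f = \ttt^{\ol w} -
\ttt^{\ol v}$.  The argument below works equally in either ring, so it
suffices to treat witnesses that satisfy~(1).

The annihilator of~$\mm$ is a finitely generated ideal, and hence a
finitely generated $\kk[G]$-module because $R = \kk[G] + \mm$.  The
supports of its elements therefore lie in finitely many orbits.

Now let $f$ be as in~(1), and suppose that $\ol w = n\ol p + \ol u_n$
for every $n \geq 1$.  Dickson's lemma gives $m < n$ with $\ol u_n =
\ol u_m + \ol c$.  Then $e = (n-m)p + c$ satisfies $\ol w + \ol e =
\ol w$ and $\ttt^e \in \mm$.  Since $\ttt^e\ttt^w \neq 0$ while
$\ttt^e f = 0$, some degree $\ol v \neq \ol w$ in the support of~$f$
also satisfies $\ol v + \ol e = \ol w$.  Thus $\ol v$ divides~$\ol w$,
so $\ol w$ divides~$\ol v$ by minimality.  But adding $\ol e$ fixes
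$\ol w$ and hence everything that $\ol w$ divides.  So $\ol v = \ol v
+ \ol e = \ol w$, a contradiction.
\end{proof}

\section{Apolar components of binomial ideals}\label{s:apolar}

This section describes irreducible closures by a single functional.
Fix a binomial ideal~$I$, a prime~$P$, and $w \in Q$ with $\ttt^w \neq
0$ in~$R$.

\begin{defn}\label{d:apolar}
The \emph{coefficient functional} $\ell_w: R \to \kk$ sends $\ttt^w$
to~$1$ and kills every monomial not proportional to~$\ttt^w$; it
exists by Lemma~\ref{l:basis}.  The \emph{apolar component} $J_w^P(I)$
is the preimage in $\kk[Q]$ of the ideal
\[
  J = \{f \in R \mid \ell_w(fR) = 0\}.
\]
\end{defn}

\begin{example}\label{e:apolar}
Let $Q = \NN^n$, and let $P$ consist of its nonzero elements.  Then
$J_w^P(I)$ is the annihilator, under contraction, of Macaulay's dual
generator $\sum_{u \sim_I w} \ell_w(x^u) X^u$, a weighted listing of
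the congruence class of~$w$.  For a monomial ideal this is~$X^w$, with
annihilator $\ideal{x_1^{w_1+1}, \ldots, x_n^{w_n+1}}$.  For $I =
\ideal{x^2y - xy^2, x^3, y^3}$, the monomials $x^2y$ and $x^2$ give
$X^2Y + XY^2$ and~$X^2$.  Their annihilators are the two components in
the decomposition
\[
  I = \ideal{x^2 - xy + y^2, x^3, y^3} \cap \ideal{x^3, y}
\]
of \cite[Example~6.1]{KMO}.
\end{example}

\begin{lemma}\label{l:apolar}
The ideal $J$ is the largest ideal of~$R$ contained in~$w^\perp$, so
it depends only on the orbit $\ol w + G$.  It contains~$W$.
\end{lemma}
\begin{proof}
The units $\ttt^g$ for $g \in G$ permute the graded pieces of~$R$, so
\[
  w^\perp = \{f \in R \mid \ell_w(\ttt^g f) = 0
  \text{ for all } g \in G\}.
\]
Hence $J \subseteq w^\perp \subseteq \ker \ell_w$, and $J$ is by
definition the largest ideal in $\ker \ell_w$.

For the last claim, multiply each generator of~$W$ by an arbitrary
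monomial~$\ttt^c$.  If $\ol u$ does not divide~$\ol w$, then
$\ttt^u\ttt^c$ does not have degree~$\ol w$.  If $g \in K$, then
$(\ttt^g - \rho(g))\ttt^c$ is zero when $\ol c = \ol w$, and otherwise
neither of its terms has degree~$\ol w$.  In every case $\ell_w$ kills
the product.
\end{proof}

\begin{prop}\label{p:closure}
$\irr(W_w^P(I)) = J_w^P(I) = \irr(I)$.
\end{prop}
\begin{proof}
The second equality is Lemma~\ref{l:apolar}.  Since $W \subseteq J$,
the functional $\ell_w$ descends to $R/W$, which is again a quotient
of $\kk[Q_P]$ by a binomial ideal.  There it still sends $\ttt^w$
to~$1$ and kills every monomial not proportional to~$\ttt^w$, so it is
the coefficient functional of~$R/W$.  By Lemma~\ref{l:apolar} applied
to~$R/W$, the ideal $\irr(W_w^P(I))$ is the preimage of~$J/W$, which
is~$J_w^P(I)$.
\end{proof}

\section{Necessity of non-binomial components}\label{s:nonexistence}

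The first component in Example~\ref{e:apolar} has a trinomial
generator.  Lemma~\ref{l:basis} alone shows that non-binomial
components cannot be avoided.

\begin{thm}[{\cite[Theorem~6.4]{KMO}}]\label{t:nonexistence}
Over any field, no family of irreducible binomial ideals in $\kk[x,y]$
has intersection $I = \ideal{x^2y - xy^2, x^3, y^3}$.
\end{thm}
\begin{proof}
The monomial $\beta = x^2y$ is not in~$I$, so it suffices to show that
every binomial ideal $I' \supseteq I$ with $\beta \notin I'$ is
reducible.  Modulo~$I'$, the map $f \mapsto (xf, yf)$ sends
\[
  x^2 \mapsto (0,\beta), \qquad
  xy \mapsto (\beta,\beta), \qquad
  y^2 \mapsto (\beta,0), \qquad
  \beta \mapsto (0,0).
\]
These four monomials are therefore nonzero and pairwise
nonproportional, hence linearly independent by Lemma~\ref{l:basis}.
So $\alpha = x^2 - xy + y^2$ and $\beta$ are linearly independent, and
both are killed by $x$ and~$y$.  Thus $\kk\alpha$ and $\kk\beta$ are
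nonzero ideals of $\kk[x,y]/I'$ with zero intersection.
\end{proof}

\section{Irreducible decomposition by duality}\label{s:decomp}

A finite-dimensional commutative algebra $A$ over a field~$L$ is
\emph{Frobenius} if it has a linear form $\lambda: A \to L$ whose
kernel contains no nonzero ideal.  Equivalently, the pairing
$(a,b) \mapsto \lambda(ab)$ is nondegenerate.

\begin{lemma}\label{l:frobenius}
Let $E$ be a proper ideal in a commutative ring~$S$.  If $S/E$ injects
into a localization $A$ of~$S/E$ that is a Frobenius algebra, then $E$
has a unique minimal primary decomposition, and its components are
irreducible.
\end{lemma}
\begin{proof}
Write $A = A_1 \times \cdots \times A_r$ as a product of Artinian
local rings \cite[Theorem~8.7]{AM}, and let $E_i = \ker(S \to A_i)$.
The ideals $E_i$ are primary and intersect to~$E$.  Their radicals are
contracted from the distinct maximal ideals of the localization~$A$,
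so they are pairwise incomparable.  The decomposition is therefore
minimal and has no embedded components, so it is unique
\cite[Corollary~4.11]{AM}.

Ideals of~$A_i$ are ideals of~$A$, so the pairing is nondegenerate
on~$A_i$.  The orthogonal complement of a nonzero ideal $\mathfrak a
\subseteq A_i$ is a proper ideal, and thus lies in the maximal
ideal~$\nn$ of~$A_i$.  Consequently
\[
  \mathfrak a = \mathfrak a^{\perp\perp} \supseteq \nn^\perp \neq 0,
\]
so any two nonzero ideals of~$A_i$ have nonzero intersection.  If
$E_i = \mathfrak b \cap \mathfrak c$, then $\mathfrak b A_i \cap
\mathfrak c A_i = 0$, because $A_i$ is a localization of~$S/E$.  One
of these two ideals vanishes, which means that $\mathfrak b = E_i$ or
$\mathfrak c = E_i$.
\end{proof}

\begin{thm}\label{t:closure}
If $w$ is an essential $I$-witness for~$P$, then $J_w^P(I)$ has a
unique minimal primary decomposition, and its components are
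irreducible.  In particular, this holds for $\irr(W_w^P(I))$, and for
the irreducible closure of every coprincipal ideal.
\end{thm}
\begin{proof}
Lift a maximal $\ZZ$-independent subset of $G/K$ to~$G$, and let $F$
be the free abelian group it generates.  Then $F \cap K = 0$ and
$G/(F + K)$ is finite.  Let $L$ be the fraction field of the Laurent
polynomial ring $D = \kk[F]$.  We apply Lemma~\ref{l:frobenius} to
\[
  A = L \otimes_D R/J,
\]
which is a localization of $R/J$ and hence of $\kk[Q]/J_w^P(I)$.

First, $A$ is finite-dimensional over~$L$.  Indeed, it is generated as
an algebra by finitely many monomials $\ttt^p$ with $p \in P$ and
$\ttt^g$ with $g \in G$, and each of these is algebraic because
$W \subseteq J$.  Namely, $\ttt^p$ is nilpotent by
Lemma~\ref{l:witness}; and $ng = u + h$ for some $n \geq 1$, $u \in
F$, and $h \in K$, so that $\ttt^{ng} = \rho(h)\ttt^u \in L$.

Next, define a $D$-linear map
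\[
  \lambda: R \to D, \qquad
  \lambda(f) = \sum_{u \in F} \ell_w(\ttt^{-u} f)\,\ttt^u.
\]
The sum is finite, since its term at~$u$ vanishes unless $\ol w + \ol
u$ lies in the support of~$f$, and these degrees are distinct for
distinct $u \in F$.  Comparing coefficients shows that
\[
  \lambda(fR) = 0 \quad\Longleftrightarrow\quad f \in J.
\]
If $df \in J$ with $0 \neq d \in D$, then $d\,\lambda(fR) = 0$, so $f
\in J$.  Hence $R/J$, and with it $\kk[Q]/J_w^P(I)$, injects into~$A$.
Moreover, $\lambda$ induces an $L$-linear form $A \to L$.  A nonzero
ideal of~$A$ contains the image of some $f \in R$ outside of~$J$, so
$\lambda$ does not vanish on it.  Thus $A$ is Frobenius.  As $1 \notin
J$, Lemma~\ref{l:frobenius} applies.

The last sentence of the theorem follows from
Proposition~\ref{p:closure}, since the cogenerator of a coprincipal
ideal is a key witness for that ideal.
\end{proof}

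\begin{example}\label{e:lattice}
Take $I = \ideal{x^2 - y^2}$, with $P$ empty and $w = 0$, so that
$J_w^P(I) = I$.  Here $G = \ZZ^2$ and $K = \ZZ(2,-2)$.  The choice $F
= \ZZ(1,0)$ gives $A = \kk(x)[y]/\ideal{y^2 - x^2}$.  In
characteristic~$2$ this algebra is local and $I$ is irreducible.
Otherwise its two factors give the components $\ideal{x - y}$ and
$\ideal{x + y}$.
\end{example}

It remains to check that the essential witnesses detect every
polynomial outside of~$I$.

\begin{thm}\label{t:intersect}
Let $I \subseteq \kk[Q]$ be a binomial ideal.  As $P$ ranges over the
primes of~$Q$ and $w$ over the essential $I$-witnesses for~$P$, only
finitely many ideals $\irr(W_w^P(I))$ occur, and their intersection
is~$I$.
\end{thm}
\begin{proof}
By Proposition~\ref{p:closure} these are the ideals $J_w^P(I)$.  They
contain~$I$, and they are finite in number by Lemmas~\ref{l:witness}
and~\ref{l:apolar}.

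Let $f \in \kk[Q]$ lie outside of~$I$.  Among the nonzero multiples
of~$f$ in $\kk[Q]/I$, choose one, $h$, whose annihilator~$\pp$ is
maximal.  Then $\pp$ is a prime ideal, so $P = \{q \in Q \mid \ttt^q
\in \pp\}$ is a prime of~$Q$.  In the ring~$R$ attached to~$P$ we have
$\mm h = 0$, and $h \neq 0$ because no $\ttt^q$ with $q \notin P$
kills~$h$.  Choose $w \in Q$ with $\ol w$ minimal in the support
of~$h$.  Then $w$ is an essential $I$-witness for~$P$ and $\ell_w(h)
\neq 0$.  Since $h \in fR$, it follows that $f \notin J_w^P(I)$.
\end{proof}

\begin{remark}\label{r:coprincipal}
Because $I \subseteq W_w^P(I) \subseteq J_w^P(I)$,
Theorem~\ref{t:intersect} also shows that $I$ is the intersection of
the coprincipal components at its essential witnesses.  Thus the
intersection formula of \cite[Theorem~13.3]{KM} is a consequence of
the proof.
\end{remark}

\begin{cor}[{\cite[Corollary~7.8]{KMO}}]\label{c:main}
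Let $\kk$ be a field, $Q$ a finitely generated commutative monoid, and
$I \subseteq \kk[Q]$ a binomial ideal.  The canonical primary
components of the ideals $\irr(W_w^P(I))$, for all primes~$P$ and all
essential $I$-witnesses $w$ for~$P$, form a finite irreducible
decomposition of~$I$.
\end{cor}
\begin{proof}
These components are irreducible by Theorem~\ref{t:closure}.  They are
finite in number and intersect to~$I$ by Theorem~\ref{t:intersect}.
\end{proof}

\end{document}
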